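\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title[Quantization for Yang--Mills fields]{Quantization for Yang--Mills fields over non-collapsed 4-manifolds with Ricci curvature bounded below}
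\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a sequence of Yang--Mills connections with bounded energy over closed $4$-manifolds with Ricci curvature bounded below, bounded diameters and volumes bounded below, we prove compactness modulo finitely many bubbles, together with the energy identity. The limit and the bubbles are weak Yang--Mills connections over Ricci limit spaces. The identity was known for Einstein metrics; we assume no upper curvature bound and no bound on the topology. The main tool is a small energy regularity theorem whose constants depend only on the structure group and on the lower Ricci and volume bounds. We also answer a question of Chen and Zhu on the energy gap for biharmonic maps from ALE spaces.
\end{abstract}

\maketitle

\section{Introduction}

Dimension four is critical for a number of geometric variational problems, and the study of their moduli spaces begins with a compactness theorem. Once the metric on the domain is allowed to degenerate, the basic question is how much of the geometry such a theorem needs. Chen and Zhu \cite{CZ1} took up this question for biharmonic maps from non-collapsed degenerating Einstein $4$-manifolds, and they named gauge theory as one of the goals of their program. In this paper we show that for Yang--Mills fields one needs neither the Einstein equation nor any upper curvature bound. Non-collapsing and a lower bound for the Ricci curvature are enough.

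Let $G\subset O(m)$ be a compact Lie group with Lie algebra $\mathfrak g$. A connection $A$ on a principal $G$-bundle over $(M^4,g)$ is a \emph{Yang--Mills connection} if it is a critical point of
\[
\YM(A)=\int_M|F_A|^2\,dV_g,
\]
that is, if $d_A^*F_A=0$. The functional is scaling invariant. Over a fixed manifold, Uhlenbeck's theorems \cite{U1,U2} show that a sequence with bounded energy subconverges away from finitely many points, and the energy lost at these points is the total energy of finitely many bubbles on $\R^4$; see \cite{DK,Ri}, and \cite{NV} for higher dimensions. Donaldson and Sullivan \cite{DS} developed instanton theory for bounded measurable conformal structures. For varying metrics, Chen and Zhu \cite{CZ2} recently proved the energy identity over non-collapsed degenerating Einstein $4$-manifolds. Their proof relies on the structure theory of such degenerations \cite{A1,BKN,Ba,CN2}: the curvature tensor is bounded in $L^2$, the limit is an orbifold with finitely many singular points, and the necks are smoothly close to flat cones.

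We shall assume only that the closed connected $4$-manifolds $(M_j,g_j)$ satisfy
\begin{equation}\label{class}
\Ric_{g_j}\ge-3,\qquad \diam(M_j,g_j)\le D,\qquad \vol(M_j,g_j)\ge V>0 .
\end{equation}
None of the above structure survives. The class \eqref{class} contains infinitely many topological types \cite{Pe}. The singular set of a limit may be dense and of codimension two, and tangent cones need not be unique \cite{CoN}. There are no coordinates in which the metric is uniformly controlled. The Weitzenb\"ock formula for $F_A$ contains the Weyl tensor, which is not controlled either. So the local theory has to be rebuilt, and this is our first result.

\begin{thm}[$\eps$-regularity]\label{epsreg}
For every $v>0$ there are $\eps_0,\kappa,C>0$, depending only on $v$ and $G$, with the following property. Let $(M^4,g)$ be complete, with $\Ric\ge-3$ and $\vol B_1(x)\ge v$. Let $r\le1$, and let $A$ be a Yang--Mills connection defined near $\overline{B_r(x)}$ with
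\[
\phi:=\|F_A\|_{L^2(B_r(x))}\le\eps_0 .
\]
\begin{enumerate}
\item Every loop $\gamma$ at $x$ of length at most $r/2$ which is null-homotopic in $B_{r/2}(x)$ has holonomy satisfying $|\Hol(\gamma)-\Id|\le C\phi$.
\item Let $\tilde x$ lie over $x$ in the universal cover of $B_{r/2}(x)$. On $B_{\kappa r}(\tilde x)$ there is a gauge in which $A=d+a$ and
\[
r\|a\|_{L^\infty}+\|\nabla a\|_{L^2}\le C\phi .
\]
\item $\|F_A\|_{L^2(B_s(x))}\le C(s/r)\phi$ for all $s\le r$.
\end{enumerate}
\end{thm}

The cover in (2) cannot be omitted: rescalings of the free $\mathbb Z_2$-quotient of the Eguchi--Hanson space carry flat connections with nontrivial holonomy along arbitrarily short loops.

We now turn to sequences. The limit spaces are not manifolds, but they have a first order calculus. In Subsection \ref{weak} we use it to define \emph{weak Yang--Mills connections}. They have Lipschitz transition functions, bounded connection forms and $L^2$ curvature, and they solve the Yang--Mills equation against Lipschitz test forms. Convergence to such a connection includes strong local $L^2$ convergence of the curvature. Our main result is the following.

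\begin{thm}\label{main}
Let $(M_j,g_j)$ satisfy \eqref{class}, and let $A_j$ be Yang--Mills connections on principal $G$-bundles over $M_j$ with $\YM(A_j)\le\Lambda$. After passing to a subsequence, $(M_j,g_j)$ converges in the Gromov--Hausdorff sense to a space $X$, and the following hold.

\smallskip\noindent\textbf{Compactness:} There are a finite set $S\subset X$ and a weak Yang--Mills connection $A_\infty$ over $X\setminus S$ such that $A_j\to A_\infty$ over $X\setminus S$.

\smallskip\noindent\textbf{Bubbles:} There are an integer $0\le l\le C(D,V,\Lambda,G)$, points $x_j^i\to x^i\in X$ and scales $r_j^i\to0$, $1\le i\le l$, with
\begin{equation}\label{sep}
\frac{r_j^i}{r_j^k}+\frac{r_j^k}{r_j^i}+\frac{d(x_j^i,x_j^k)}{r_j^i+r_j^k}\longrightarrow\infty\qquad(i\ne k),
\end{equation}
such that $(M_j,(r_j^i)^{-2}g_j,x_j^i)$ converges to an $\mathrm{RCD}(0,4)$ space $Y^i$ with Euclidean volume growth, and $A_j$ converges away from a finite subset of $Y^i$ to a non-flat weak Yang--Mills connection $A^i$.

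\smallskip\noindent\textbf{Energy identity:} The measures $|F_{A_j}|^2dV_{g_j}$ converge to $|F_{A_\infty}|^2d\HH^4+\sum_i\YM(A^i)\delta_{x^i}$. In particular,
\[
\lim_{j\to\infty}\YM(A_j)=\YM(A_\infty)+\sum_{i=1}^l\YM(A^i).
\]
\end{thm}

For Einstein metrics each $Y^i$ is $\R^4$, a flat cone or a Ricci-flat ALE orbifold, and we recover the identity of \cite{CZ2}. No result of \cite{CZ1,CZ2} is used in the proof.

\begin{rem}
The volume bound is necessary. On the flat torus with side lengths $t,1,t,1$, the circle bundle with curvature $2\pi t^{-1}dx^1\wedge dx^2$ has energy independent of $t$. As $t\to0$, the connection becomes flat on every four-dimensional limit of rescalings, so all the energy is lost.
\end{rem}

\begin{cor}\label{cor}
\textup{(1)} If the $M_j$ in Theorem \ref{main} are oriented, then along a subsequence $X$ and the $Y^i$ inherit orientations, and
\[
\lim_{j\to\infty}\int_{M_j}\tr(F_{A_j}\wedge F_{A_j})=\int_X\tr(F_{A_\infty}\wedge F_{A_\infty})+\sum_{i=1}^l\int_{Y^i}\tr(F_{A^i}\wedge F_{A^i}).
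\]
\textup{(2)} On a complete $4$-manifold with $\Ric\ge0$ and $\vol B_r(x)\ge vr^4$ for all $r$, every Yang--Mills connection with $\YM(A)\le\eps_0(v,G)^2$ is flat.
\end{cor}

Chen and Zhu \cite[Section 4.3]{CZ1} ask whether a gap as in (2) holds for biharmonic maps from Ricci-flat ALE spaces. Theorem \ref{bihar} shows that it does.

Let us describe the proofs. For Theorem \ref{epsreg} we measure a connection by its holonomy along short contractible loops, and we play two estimates against each other. A combinatorial argument shows that this quantity grows at most polynomially when the scale increases. An analytic argument shows that it decays faster than any prescribed power when the scale decreases through almost conical scales, up to errors controlled by the energy. Only boundedly many scales fail to be almost conical, so the two estimates force the holonomy to be bounded by the energy. The analysis uses Bochner formulas for one-forms only, and these involve only the Ricci curvature. Harmonic frames take the place of Coulomb gauges.

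On a neck the metric is close to a cone at each scale, but the cone is singular and changes with the scale. We show that the neck nevertheless has local fundamental groups of bounded order. Theorem \ref{epsreg} then gives good gauges on finite covers of the dyadic annuli. In these gauges the energy of an annulus is a difference of two boundary terms, up to a cubic error. This gives exponential decay without coordinates and without a Poho\v zaev identity.

Several ingredients come from elsewhere. The continuity argument and the use of a separate gauge on each annulus go back to Uhlenbeck \cite{U1,U2}. The counting of conical scales is from Cheeger and Naber \cite{CN1}. Lemma \ref{poinc} applies H\"ormander's weighted $L^2$ method \cite{Hor} with the Bakry--\'Emery formula \cite{BE}. Proposition \ref{short} is a local form of a theorem of Huang and Huang \cite[Theorem 3.1]{HH}; see also \cite{BPS}. The closest linear results are the uniform Poincar\'e inequality for one-forms, conjectured by Honda and Mondino \cite{HM} and recently proved in \cite{P1}, and the spectral convergence in \cite{P2}. We prove the local estimate we need directly.

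The paper is organized as follows. Section \ref{prelim} collects background and definitions. Section \ref{secreg} proves Theorem \ref{epsreg}. Section \ref{secblow} carries out the bubble-neck decomposition and reduces Theorem \ref{main} to two statements, which are proved in Sections \ref{secgeom} and \ref{secneck}. Section \ref{secbih} treats biharmonic maps. Strong convergence of the curvature is proved in Appendix \ref{app}.

\section{Preliminaries}\label{prelim}

We fix $v>0$ and $G$. Constants depend only on $v$ and $G$ unless a further dependence is indicated. Paths and loops in manifolds are piecewise smooth, and $\Delta=\tr\nabla^2$.

\subsection{Non-collapsed manifolds with a lower Ricci bound}

\begin{defn}
A ball $B_r(x)$ in a Riemannian $4$-manifold, not necessarily complete, is \emph{admissible} if it has compact closure, $\Ric\ge-3r^{-2}$ on it, and $\vol B_s(y)\ge vs^4$ whenever $d(x,y)+s\le r$.
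\end{defn}

This notion is scaling invariant and passes to the balls $B_s(y)$ just mentioned. It also passes to the balls $B_s(\tilde x)$, $s<r$, in any covering of an open set containing $B_r(x)$. Under \eqref{class}, the Bishop--Gromov inequality shows that all balls of radius at most $1$ are admissible, with $v=v(D,V)$.

\begin{lem}\label{basic}
There are $N_0\in\mathbb N$ and $K\ge30N_0$ such that the following hold if $B_K(x)$ is admissible.
\begin{enumerate}
\item On $B_1(x)$ we have $\|f\|_{L^4}\le C\|\nabla f\|_{L^2}$ for $f\in W^{1,2}_0$, and $\|f\|_{L^2}\le C\|\nabla f\|_{L^2}$ for $f\in W^{1,2}$ with mean zero.
\item If $U\supset B_K(x)$ is open, the loops at $x$ of length at most $10$ generate a subgroup of $\pi_1(U,x)$ of order at most $N_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) see \cite{SC}. Part (2) is Anderson's argument \cite{A2}. If the order exceeds $N_0$, then words of length at most $N_0$ give $N_0+1$ deck transformations which move $\tilde x$ by at most $10N_0$. Hence $(N_0+1)\vol B_{10N_0}(x)\le\vol B_{20N_0}(\tilde x)$. This contradicts Bishop's inequality when $N_0$ is large.
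\end{proof}

We use the following facts about limit spaces. Their proofs are local, so completeness is not needed.

\begin{thm}\label{limits}
Let $(M_j,x_j)$ be pointed $4$-manifolds which either satisfy \eqref{class}, or have admissible balls $B_{R_j}(x_j)$ with $R_j\to\infty$. A subsequence converges to a proper length space $X$, and the volume measures converge to $\HH^4$.
\begin{enumerate}
\item \textup{\cite{CC1,CC2}} All tangent cones of $X$ are metric cones. Almost every point is regular, that is, its tangent cone is $\R^4$.
\item \textup{\cite{CC1,Gi}} In the second case $X$ is an $\mathrm{RCD}(0,4)$ space, every line in $X$ splits off, and the asymptotic cones of $X$ are metric cones.
\item Suppose in the second case that $X=\R^k\times C(Z)$ with $k\le2$. Then $(Z,\HH^{3-k})$ is a compact $\mathrm{RCD}(2-k,3-k)$ space \textup{\cite{Gi,Ke}}. If $k=0$, then $\pi_1(Z)$ is finite \textup{\cite{MW,Wa}}. If $k=1$, then $Z$ is an Alexandrov surface of curvature at least $1$ \textup{\cite{LS}}. If $k=2$, then $Z$ is a circle or an interval.
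\item \textup{\cite{CC1,CN2,CJN}} Let $z_j\to z$ with $z$ regular, and let $\eta>0$. For small $s$ and then large $j$ there are harmonic maps $u_j:B_{2s}(z_j)\to\R^4$ with $u_j(z_j)=0$, $|\nabla u_j|\le C$ and
\[
\int_{B_{2s}(z_j)}\Big(\max_{i,k}|\langle du_j^i,du_j^k\rangle-\delta_{ik}|+s^2|\nabla^2u_j|^2\Big)\le\eta s^4 .
\]
For small $\eta$ they are uniformly bi-H\"older embeddings of $B_s(z_j)$, with images containing $B_{s/2}(0)$.
\end{enumerate}
\end{thm}

Let $M$ be complete with $\Ric\ge-3$. Let $\theta(x,r)\in(0,1]$ be the volume of $B_r(x)$ divided by the volume of a hyperbolic ball of radius $r$. It is nonincreasing in $r$.

\begin{defn}
A scale $r$ is \emph{$\delta$-conical at $x$} if $r\le\delta^2$, the ball $B_{r/\delta}(x)$ is admissible, and $\theta(x,\delta r)-\theta(x,r/\delta)\le\delta$.
\end{defn}

By monotonicity, the last condition fails for at most
\begin{equation}\label{count}
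n(\delta):=\delta^{-1}\big(1+2\log_2\delta^{-1}\big)
\end{equation}
terms of any geometric sequence of scales with ratio at most $1/2$.

\begin{prop}[Cheeger--Colding \cite{CC1}]\label{cone}
\textup{(1)} If $r_j$ is $\delta_j$-conical at $x_j$ and $\delta_j\to0$, then $(M_j,r_j^{-2}g_j,x_j)$ subconverges to a metric cone, pointed at its vertex.

\textup{(2)} For every $\eta>0$ there is $\delta>0$ with the following property. If $r$ is $\delta$-conical at $x$, then after rescaling so that $r=1$ there is a smooth function $u$ on $B_4(x)$ with
\[
|u-\tfrac12d(x,\cdot)^2|\le\eta,\qquad\|\nabla^2u-g\|_{L^2(B_4(x))}\le\eta .
\]
\end{prop}

We recall the proof of (2), which is often stated on annuli. Put $\rho=d(x,\cdot)$, and let $\Psi$ denote quantities which tend to $0$ with $\delta$. The measure $(4+\Psi)dV-\Delta(\rho^2/2)$ is nonnegative on $B_9$ by Laplacian comparison. Testing with a radial cutoff and using the volume pinching, we see that its mass on $B_8$ is at most $\Psi$. Solve $\Delta u=4$ with $w=u-\rho^2/2\in W_0^{1,2}(B_8)$. Then $|u|\le C$ on $B_8$ and $|\nabla u|\le C$ on $B_7$. So $\int|\nabla w|^2\le\Psi$, and $|w|\le\Psi$ on $B_6$. Now integrate $\Delta(\frac12|\nabla u|^2-u)=|\nabla^2u-g|^2+\Ric(\nabla u,\nabla u)$ against a cutoff with bounded Laplacian.

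\subsection{Frames and holonomy}

Let $P\to M$ be a principal $G$-bundle with connection $A$. Put $E=P\times_G\R^m$ and $\VV=\operatorname{Hom}(\R^m,E)$, with the Hilbert--Schmidt norm. Then $P\subset\VV$, and parallel transport $T_c$ along a path $c$ is an isometry between fibres of $\VV$ which preserves $P$.

A \emph{frame} is a smooth local section $\sigma$ of $P$. Its connection form is $a=\sigma^{-1}\nabla\sigma$, and in this frame $F=da+a\wedge a$. For a loop $\gamma$ in the domain of $\sigma$,
\begin{equation}\label{hollength}
|\Hol(\gamma)-\Id|\le L(\gamma)\sup|a| .
\end{equation}
The fibrewise nearest point projection $\Pi$ onto $P$ is smooth near $P$ and commutes with parallel transport. Hence a smooth section $s$ of $\VV$ which is close to $P$ gives a frame $\Pi(s)$ with
\begin{equation}\label{proj}
|a|\le C|\nabla s|,\qquad|\nabla a|\le C(|\nabla^2s|+|\nabla s|^2).
\end{equation}
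Our basic quantity is
\[
h(x,r)=\sup\big\{|\Hol(\gamma)-\Id|:\ \gamma\text{ a loop at }x,\ L(\gamma)\le r,\ \gamma\text{ null-homotopic in }B_r(x)\big\}.
\]
It is gauge invariant, scaling invariant, bounded, and nondecreasing in $r$.

\subsection{Weak Yang--Mills connections}\label{weak}

Let $M_j\to X$ be as in Theorem \ref{limits}, with $M_j$ complete. The space $X$ has a measurable cotangent bundle of rank $4$ with an inner product, and Lipschitz functions have differentials \cite{CC2}. We use weak and strong $L^2$ convergence of tensors along $M_j\to X$ in the sense of Honda \cite{Ho1}. Its properties are listed in Appendix \ref{app}.

An \emph{elementary form} is a finite sum $\beta=\sum f_i\,dk_i$ with $f_i,k_i$ Lipschitz. We put $d\beta=\sum df_i\wedge dk_i$. This operator is well defined and closable in $L^2$, by Lemma \ref{rellich}. For $U\subset X$ open, $H_d(U)$ denotes the set of one-forms which lie in the domain of the closure on every relatively compact open subset of $U$.

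\begin{defn}
A \emph{weak connection} over an open set $\Omega\subset X$ consists of an open cover $\{U_\alpha\}$ of $\Omega$, a locally Lipschitz cocycle $g_{\alpha\beta}:U_\alpha\cap U_\beta\to G$, and bounded $\mathfrak g$-valued forms $a_\alpha\in H_d(U_\alpha)$, such that with $F_\alpha=da_\alpha+a_\alpha\wedge a_\alpha$ we have
\[
a_\beta=g_{\alpha\beta}^{-1}a_\alpha g_{\alpha\beta}+g_{\alpha\beta}^{-1}dg_{\alpha\beta},\qquad F_\beta=g_{\alpha\beta}^{-1}F_\alpha g_{\alpha\beta}.
\]
Its energy is $\YM=\int_\Omega|F|^2d\HH^4$. It is \emph{Yang--Mills} if
\begin{equation}\label{weakYM}
\int\langle F_\alpha,\ d\beta+a_\alpha\wedge\beta+\beta\wedge a_\alpha\rangle\,d\HH^4=0
\end{equation}
for all $\mathfrak g$-valued elementary forms $\beta$ whose coefficients $f_i$ have compact support in $U_\alpha$.

Connections $A_j$ over $M_j$ \emph{converge} to it if the $U_\alpha$ can be taken to be balls, and for large $j$ there are frames on the corresponding balls of $M_j$ with the following properties. The transition functions converge locally uniformly. For each $\alpha$ the connection forms are uniformly bounded. The connection forms and the curvature forms converge strongly in $L^2_{loc}$.
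\end{defn}

\section{Small energy regularity under a lower Ricci bound}\label{secreg}

\subsection{Holonomy estimates}

The two lemmas of this subsection hold for arbitrary connections. The first is a converse of \eqref{hollength} and needs no geometric assumption.

\begin{lem}\label{frame}
There is $\delta_0>0$ such that the following holds on any Riemannian manifold. If every loop at $p$ of length at most $3\ell$ satisfies $|\Hol-\Id|\le\delta\le\delta_0$, then there is a frame on $B_\ell(p)$ with $\ell|a|\le C\delta$.
\end{lem}

\begin{proof}
We may assume $\ell=1$ and $\delta>0$. All paths below lie in $B_1(p)$. Fix $p_0\in P_p$. Let $c,c'$ be paths from $p$ to $z$ with $L(c')\le1$. Cut $c$ into at most $L(c)+1$ pieces of length at most $1$, and join the cut points to $p$ by paths of length at most $1$. This gives
\[
|T_cp_0-T_{c'}p_0|\le\delta(L(c)+1).
\]
For $w\in\VV_z$ put $\Phi(w)=\inf_c\{|w-T_cp_0|+\delta L(c)\}$, where $c$ runs over the paths from $p$ to $z$. Then
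\[
\big|\Phi(w)-|w-T_{c'}p_0|\big|\le\delta,\qquad|\Phi(T_ew)-\Phi(w)|\le\delta L(e)
\]
for every path $e$ starting at $z$. Let $s(z)$ be the centre of mass of the function $(1-\Phi)_+$ on the Euclidean space $\VV_z$. The first inequality gives $|s(z)-T_{c'}p_0|\le C\delta$. The second shows that $s$ is locally Lipschitz with $|\nabla s|\le C\delta$. We smooth $s$, at the cost of doubling these constants, and take the frame $\Pi(s)$.
\end{proof}

\begin{lem}\label{patch}
Let $B_{R+1}(x)$ be admissible and let $W\subset B_R(x)$ be open. If $\gamma$ is a loop in $W$ of length at most $L$ which is null-homotopic in $W$, then
\[
|\Hol(\gamma)-\Id|\le C(v,R,L)\,h_*,\qquad h_*=\sup_{y\in W}h(y,1).
\]
\end{lem}

\begin{proof}
Put $\eta=1/(10K)$ and let $\{x_\alpha\}$ be a maximal $\eta$-separated subset of $W$. It has at most $C(v,R)$ points. By Lemma \ref{basic}(2), for each ordered pair $(\alpha,\beta)$ the paths of length at most $3\eta$ from $x_\alpha$ to $x_\beta$ fall into at most $N_0$ homotopy classes in $B_{1/2}(x_\alpha)$. Choose one such path in each class. These paths are the edges of a finite graph. Attach a $2$-cell along every closed path of three edges whose holonomy is within $h_*$ of the identity. We obtain a $2$-complex $\mathcal K$ with at most $C(v,R)$ cells.

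Divide $\gamma$ into at most $L/\eta+3$ arcs of length at most $\eta$. There is a map of a triangulated disc into $W$ whose boundary edges are these arcs, such that all edges have length at most $\eta$ and all triangles have diameter at most $\eta$. To obtain it, triangulate a null-homotopy finely and add a fan of degenerate triangles along each arc.

Join each vertex $w$ to a net point $x_w$ by a path of length at most $\eta$. Each edge $e$ of the disc, with a chosen orientation, then extends to a path of length at most $3\eta$ between net points. Let $\hat e$ be the edge of $\mathcal K$ in its class. For a triangle with a vertex $w$, the three edges $\hat e$ form a loop of length at most $9\eta$ which is null-homotopic in $B_1(x_w)$. So this loop bounds a $2$-cell. Hence the edge loop $\hat\gamma$ which corresponds to the boundary of the disc is null-homotopic in $\mathcal K$.

The number of cells of $\mathcal K$ and the number of edges of $\hat\gamma$ are bounded in terms of $v,R,L$. So only finitely many pairs $(\mathcal K,\hat\gamma)$ occur, up to isomorphism. Therefore, in the fundamental group of the graph, $\hat\gamma$ is a product of at most $C(v,R,L)$ conjugates of boundaries of $2$-cells and their inverses. This gives $|\Hol(\hat\gamma)-\Id|\le C(v,R,L)h_*$. Finally, replacing an extended boundary edge by $\hat e$ changes its parallel transport by at most $h_*$.
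\end{proof}

\subsection{Harmonic frames}

\begin{lem}\label{harm}
There is $\eps_1>0$ with the following property. Let $B_K(x)$ be admissible, let $A$ be Yang--Mills on $B_1=B_1(x)$, and let $s_0\in W^{1,2}(B_1;\VV)$ satisfy
\[
\|F\|_{L^2(B_1)}+\|\nabla s_0\|_{L^2(B_1)}+\|\dist(s_0,P)\|_{L^2(B_1)}\le\eps_1 .
\]
Then there is a frame on $B_{1/8}$ with $\|a\|_{L^\infty}+\|\nabla a\|_{L^2}\le C\|\nabla s_0\|_{L^2(B_1)}$.
\end{lem}

\begin{proof}
Let $s$ minimize $\int|\nabla s|^2$ in $s_0+W_0^{1,2}$. It is smooth in $B_1$. Put $b=\nabla s$. Then $\|b\|_{L^2}\le\|\nabla s_0\|_{L^2}$, and $\|\dist(s,P)\|_{L^2}\le C\eps_1$ by Kato's inequality and Lemma \ref{basic}(1).

We have $d_A^*b=0$ and $d_Ab=Fs$. Since $d_A^*F=0$, it follows that $|d_A^*d_Ab|\le C|F||b|$. The Weitzenb\"ock formula for $\VV$-valued one-forms therefore gives
\begin{equation}\label{boch}
\tfrac12\Delta|b|^2\ge|\nabla b|^2-C(1+|F|)|b|^2 .
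\end{equation}
Multiply by $\chi^2|b|^{2q-2}$, where $\chi$ is a cutoff and $q=1,2$. The Sobolev inequality gives
\[
\|\chi|b|^q\|_{L^4}^2\le C\int(\chi^2+|\nabla\chi|^2)|b|^{2q}+C\|F\|_{L^2}\|\chi|b|^q\|_{L^4}^2 .
\]
The last term can be absorbed, so $\|b\|_{L^8(B_{1/2})}\le C\|b\|_{L^2(B_1)}$.

Now $|\nabla\dist(s,P)|\le|b|$. The Poincar\'e inequality and the lower volume bound imply Morrey's inequality for the exponent $8>4$. Hence $\dist(s,P)\le C\eps_1$ on $B_{1/4}$. There $s$ is invertible, and $|F|\le2|Fs|\le C|\nabla b|$. So we can eliminate $F$ from \eqref{boch}:
\[
\Delta|b|^2\ge|\nabla b|^2-C(1+|b|^2)|b|^2\qquad\text{on }B_{1/4}.
\]
The coefficient $1+|b|^2$ is bounded in $L^4$, which is subcritical. Moser iteration gives $\sup_{B_{1/6}}|b|\le C\|b\|_{L^2(B_1)}$. Integrating against $\chi^2$ then gives $\|\nabla b\|_{L^2(B_{1/8})}\le C\|b\|_{L^2(B_1)}$. By \eqref{proj}, the frame $\Pi(s)$ has the required properties.
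\end{proof}

\subsection{Decay at conical scales}

On an almost conical ball, a closed one-form is exact up to arbitrarily high order at the centre.

\begin{lem}\label{poinc}
For every $\tau\in(0,1)$ there is $\delta>0$ with the following property. Let $r$ be $\delta$-conical at $x$, and rescale so that $r=1$. Let $W\to B_4(x)$ be a finite connected covering, and let $\tilde x$ lie over $x$. For every smooth one-form $a$ on $W$ with $a,da\in L^2$ there is a smooth function $f$ such that
\[
\|a-df\|_{L^2(B_\tau(\tilde x))}\le C_q\big(\|da\|_{L^2(W)}+\tau^q\|a\|_{L^2(W)}\big)\qquad\text{for all }q\in\mathbb N .
\]
Here $C_q$ depends only on $q$.
\end{lem}

\begin{proof}
Put $\lambda=\tau^{-2}$. Take $u$ from Proposition \ref{cone}(2), with $\eta\le1/\lambda$ to be chosen. Pull $u$ and $\rho=d(x,\cdot)$ back to $W$, and put $d\mu=e^{-\lambda u}dV$. The density lies between $e^{-9\lambda}$ and $e$ on $W$, and it is at least $e^{-2}$ on $B_\tau(\tilde x)$. We may assume $\Ric\ge-1/2$ on $W$.

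For a compactly supported one-form $\beta$, the Bakry--\'Emery formula reads
\[
\int\big(|d\beta|^2+|d_\mu^*\beta|^2\big)d\mu=\int\big(|\nabla\beta|^2+(\Ric+\lambda\nabla^2u)(\beta,\beta)\big)d\mu ,
\]
where $d_\mu^*$ is the adjoint of $d$ in $L^2(\mu)$. Apply the Sobolev inequality of $B_4(x)$ to the function $(\sum|\beta|^2)^{1/2}$, the sum being taken over the sheets. This gives
\[
\lambda\int|\nabla^2u-g||\beta|^2d\mu\le C\lambda\eta\int|\nabla\beta|^2dV\le\int|\nabla\beta|^2d\mu,
\]
if $\eta$ is small in terms of $\lambda$. Hence
\begin{equation}\label{gap}
\frac\lambda2\int|\beta|^2d\mu\le\int\big(|d\beta|^2+|d^*_\mu\beta|^2\big)d\mu .
\end{equation}

Let $\omega=a-df$ minimize the $L^2(\mu)$ norm among all $f\in W^{1,2}_{loc}(W)$. Then $d_\mu^*\omega=0$, so $f$ is smooth. Also $d\omega=da$ and $\|\omega\|_{L^2(\mu)}\le\|a\|_{L^2(\mu)}$. Put $I(t)=\int_{\{\rho<t\}}|\omega|^2d\mu$. We apply \eqref{gap} to $\chi(\rho)\omega$, where $\chi$ decreases linearly from $1$ to $0$ on $[t,t+1/q]\subset[1,2]$. We obtain
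\[
I(t)\le4\|da\|^2_{L^2(\mu)}+6q^2\lambda^{-1}I(t+1/q).
\]
After $q$ iterations, $I(1)\le C_q\big(\|da\|^2_{L^2(\mu)}+\tau^{2q}\|a\|^2_{L^2(\mu)}\big)$. The bounds for the density finish the proof.
\end{proof}

\begin{lem}\label{improve}
For every $q\in\mathbb N$ there is $C_q=C(q,v,G)$ such that for every $\tau\in(0,1)$ there are $\delta,\eps'>0$ with the following property. Let $r$ be $\delta$-conical at $x$ and let $A$ be Yang--Mills on $B_{2Kr}(x)$. If $h=h(x,2Kr)$ and $\phi=\|F\|_{L^2(B_{2Kr}(x))}$ are at most $\eps'$, then
\[
h(x,\tau r/8)\le C_q\tau^{-1}\big(\tau^qh+h^2+\phi\big).
\]
\end{lem}

\begin{proof}
Rescale so that $r=1$, and take $\delta\le1/(4K)$. In the universal cover of $B_{2K}(x)$, let $W$ be the component of the preimage of $B_4(x)$ which contains $\tilde x$. The group $\pi_1(B_4(x),x)$ is generated by loops of length at most $9$. By Lemma \ref{basic}(2), the covering $W\to B_4(x)$ has degree at most $N_0$, and $W\subset B_{9N_0+4}(\tilde x)\subset B_{2K/3}(\tilde x)$.

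Loops at $\tilde x$ of length at most $2K$ have holonomy within $h$ of the identity. So Lemma \ref{frame} gives a frame $\sigma$ on $W$ with $|a|\le Ch$. Then $\|da\|_{L^2(W)}\le C(\phi+h^2)$. By Lemma \ref{poinc} there is a $\mathfrak g$-valued function $f$, with mean zero on $B=B_\tau(\tilde x)$, such that
\[
\|a-df\|_{L^2(B)}\le C_q(\tau^qh+h^2+\phi).
\]
The Poincar\'e inequality gives $\|f\|_{L^2(B)}\le C_q(h+\phi)$. The section $s_0=\sigma(\Id-f)$ satisfies $\dist(s_0,P)\le|f|$ and $\nabla s_0=\sigma(a-df-af)$. Hence
\[
\|\nabla s_0\|_{L^2(B)}\le C_q(\tau^qh+h^2+\phi).
\]
If $\eps'$ is small, Lemma \ref{harm} applies at the scale $\tau$. It gives a frame on $B_{\tau/8}(\tilde x)$ whose connection form $a'$ satisfies $\tau|a'|\le C\tau^{-1}\|\nabla s_0\|_{L^2(B)}$. Every loop in the definition of $h(x,\tau/8)$ lifts to a closed loop in this ball, and \eqref{hollength} gives the claim.
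\end{proof}

\subsection{Proof of Theorem \ref{epsreg}}

After rescaling and decreasing $v$, we may assume that $r=1$ and that $B_1(x)$ is admissible. For $y\in B_1(x)$ put $d(y)=1-d(x,y)$, and let
\[
H(t)=\sup_{y\in B_1(x)}h\big(y,t\,d(y)\big),\qquad0<t\le\tfrac12 .
\]
Since $A$ is smooth near the compact set $\overline{B_1(x)}$, we have $H(t)\to0$ as $t\to0$.

\smallskip\noindent\emph{Step 1: polynomial growth.} Let $t\le1/4$ and $s=t\,d(y)/2$. Every $z\in B_{4s}(y)$ has $d(z)\ge d(y)/2$, so $h(z,s)\le H(t)$. Lemma \ref{patch} at the scale $s$ gives $H(2t)\le2^\nu H(t)$ for an integer $\nu=\nu(v)$. Hence
\begin{equation}\label{growth}
H(t)\le(2t/t')^\nu H(t')\qquad(0<t'\le t\le\tfrac12).
\end{equation}

\smallskip\noindent\emph{Step 2: faster decay.} In Lemma \ref{improve} take $q=\nu+3$ and put $\vartheta=\tau/(16K)$. Fix $\tau$ so small that $C_q\tau^{q-1}\le\frac12\vartheta^{\nu+1}$. This determines $\delta$ and $\eps'$. Decrease $\eps'$ so that $C_q\tau^{-1}\eps'\le\frac12\vartheta^{\nu+1}$, and assume $\phi\le\eps'$.

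Suppose that $t\le\delta^2$ and $H(t)\le\eps'$. For $y\in B_1(x)$ put $s_i=\vartheta^it\,d(y)$. If $s_i/(2K)$ is $\delta$-conical at $y$, then
\[
h(y,s_{i+1})\le\vartheta^{\nu+1}h(y,s_i)+C\phi .
\]
By \eqref{count} this applies to all but $n(\delta)$ indices $i\ge0$. For the other indices we use $h(y,s_{i+1})\le h(y,s_i)$. Thus for every $k$,
\[
H(\vartheta^kt)\le\vartheta^{(\nu+1)(k-n(\delta))}H(t)+Ck\phi .
\]
Together with \eqref{growth} this gives
\[
H(t)\le2^\nu\vartheta^{k-(\nu+1)n(\delta)}H(t)+C(k)\phi .
\]
Fix $k$ so that the first coefficient is at most $1/2$. We have proved that
\begin{equation}\label{boot}
t\le\delta^2,\quad H(t)\le\eps'\qquad\Longrightarrow\qquad H(t)\le C_1\phi .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.} Choose $\eps_0\le\eps'$ with $2^\nu C_1\eps_0\le\eps'$. By \eqref{boot} and Step 1, for $t\le\delta^2$ the bound $H(t)\le\eps'$ implies $H(2t)\le\eps'$. It holds for small $t$, hence for $t=\delta^2$. So $H(1/2)\le C\phi$, which is (1).

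Now Lemma \ref{frame} gives a frame $\sigma$ on $B_{1/6}(\tilde x)$ with $|\nabla\sigma|\le C\phi$. Let $s\le1/(6K)$. The projection is at most $N_0$-to-one on $B_s(\tilde x)$, by Lemma \ref{basic}(2). After decreasing $\eps_0$, we can therefore apply Lemma \ref{harm} to $\sigma$ at the scale $s$. We obtain a frame on $B_{s/8}(\tilde x)$ with
\[
s\|a\|_{L^\infty}+\|\nabla a\|_{L^2}\le Cs\phi .
\]
The choice $s=1/(6K)$ gives (2). Since $F=da+a\wedge a$, we also get $\|F\|_{L^2(B_{s/8}(x))}\le Cs\phi$, which gives (3). \qed

\medskip
Corollary \ref{cor}(2) follows from (3) by scaling, on letting $r\to\infty$.

\section{Blow-up analysis for connections over degenerating manifolds}\label{secblow}

In Sections \ref{secblow}--\ref{secneck}, $M$ and $M_j$ are complete, $\Ric\ge-3$, and all balls of radius at most $1$ are admissible. In this section $(M_j,g_j,A_j)$ is as in Theorem \ref{main}.

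\subsection{Convergence away from finitely many points}

Theorem \ref{epsreg} gives frames on local covers. The next proposition, proved in Section \ref{secgeom}, shows that no cover is needed where the manifold almost contains a line.

\begin{prop}\label{short}
There is $\delta_1\in(0,1)$ with the following property. Let $r\le1$, and let $y,q^+,q^-\in M$ satisfy
\begin{equation}\label{excess}
d(y,q^\pm)\ge r,\qquad d(y,q^+)+d(y,q^-)-d(q^+,q^-)\le\delta_1r .
\end{equation}
Then every loop at $y$ of length at most $\delta_1r$ is null-homotopic in $B_r(y)$.
\end{prop}

\begin{prop}\label{local}
Let $x_j\in M_j$, and let $r_j\equiv1$ or $r_j\to0$. Along a subsequence, $(M_j,r_j^{-2}g_j,x_j)$ converges to a space $Y$, and $A_j$ converges outside a finite set $S\subset Y$ to a weak Yang--Mills connection $A$. The energy measures converge to
\[
\mu=|F_A|^2d\HH^4+\sum_{p\in S}m_p\delta_p,
\]
where each $m_p$ is either $0$ or at least $\eps_0^2$.
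\end{prop}

\begin{proof}
We work in the rescaled metrics, and pass to a subsequence along which the spaces and the energy measures converge. Call $y\in Y$ \emph{good} if there are $s>0$ and $y_j\to y$ such that, for all large $j$, we have $\|F_{A_j}\|_{L^2(B_s(y_j))}\le\eps_0$ and there are frames on $B_s(y_j)$ with $\|a_j\|_{L^\infty}+\|\nabla a_j\|_{L^2}$ bounded independently of $j$. The good points form an open set. Let $S$ be its complement.

Fix $p\in Y$ and a small $\eps=\eps(v,G)>0$. Let $y_j\to y\ne p$ and $t=d(p,y)$. If $t$ is small, then $\mu(\overline{B_{t/2}(y)})<\eps^2$. Moreover all tangent cones at $p$ are metric cones. So if $t$ is small and $j$ is large, \eqref{excess} holds at $y_j$ with $r=t/4$, for points $q^\pm$ near the ray through $y$. By Proposition \ref{short} and Theorem \ref{epsreg}(1), \emph{all} loops at $y_j$ of length at most $\delta_1t/4$ have holonomy within $C\eps$ of the identity. By Lemmas \ref{frame} and \ref{harm}, $y$ is good.

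Thus $S$ has no accumulation point. If $Y$ is not compact, the same argument with asymptotic cones shows that $y$ is good when $t$ is large. So $S$ is finite.

Cover $Y\setminus S$ by countably many balls as in the definition of a good point. The transition functions between the frames satisfy $dg_{\alpha\beta}=g_{\alpha\beta}a_\beta-a_\alpha g_{\alpha\beta}$. So they are locally uniformly Lipschitz and they subconverge. By Lemma \ref{strong} and a diagonal argument, the connection forms and the curvatures converge strongly in $L^2_{loc}$, and the limits solve \eqref{weakYM}. The transformation laws pass to the limit. This gives $A$ and the formula for $\mu$. If $m_p<\eps_0^2$, then Theorem \ref{epsreg}(3) gives $\mu(B_s(p))=O(s^2)$, so $m_p=0$.
\end{proof}

\subsection{The bubble-neck decomposition}

For $x\in M$ and $k\in\mathbb Z$ put $\rho_k=2^{-k}$ and
\[
\Omega_k(s)=\{2^{-s}\rho_k<d(x,\cdot)<2^s\rho_k\},\qquad\phi_k=\|F_A\|_{L^2(\Omega_k(6))}.
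\]
Each point lies in at most $12$ of the sets $\Omega_k(6)$. The following theorem is proved in Section \ref{secneck}.

\begin{thm}[Decay on necks]\label{neck}
There are $\delta_2,\eps_2,\beta>0$ with the following property. Let $A$ be a Yang--Mills connection over $M$, let $x\in M$, and let $k_0\le k_1\le\infty$. Suppose that for every integer $k\in[k_0,k_1]$ the scale $\rho_k$ is $\delta_2$-conical at $x$ and $\phi_k\le\eps_2$. Then
\[
\sum_{k_0+L\le k\le k_1-L}\phi_k^2\le C\,2^{-\beta L}\qquad\text{for all }L\in\mathbb N .
\]
\end{thm}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Proposition \ref{local} with $r_j\equiv1$ gives $X$, $S$ and $A_\infty$.

\smallskip\noindent\emph{Centres.} Consider the balls in $M_j$ which carry energy at least $\eps_0^2/2$. Select such balls one after another, each disjoint from the earlier ones and of radius at most twice the infimum of the possible radii. The process stops after at most $2\Lambda/\eps_0^2$ steps. Let $Q_j$ consist of the centres and one arbitrary point. A ball $B_r(y)$ with energy at least $\eps_0^2/2$ meets a selected ball of radius at most $2r$, so $d(y,Q_j)\le3r$. Consequently, in every limit given by Proposition \ref{local}, each atom of $\mu$ is a limit of points of $Q_j$.

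\smallskip\noindent\emph{Scales.} Call $k\ge0$ \emph{exceptional} for $q\in Q_j$ if $\rho_k$ is not $\delta_2$-conical at $q$, or if $\phi_k>\eps_2$ for the annulus centred at $q$. The index $0$ is exceptional. By \eqref{count} and $\sum\phi_k^2\le12\Lambda$, the number of exceptional pairs $(q,k)$ is at most $C(D,V,\Lambda,G)$.

Along a subsequence, we can list the exceptional pairs $(q,\rho_k)$ as finitely many sequences $(q_j,r_j)$, each with $r_j$ constant or $r_j\to0$. For any two sequences of the second kind, we may assume that the quantity in \eqref{sep} either stays bounded or tends to infinity. Boundedness is an equivalence relation. Choose one sequence $(x_j^i,r_j^i)$ in each class, and let $(Y^i,A^i)$ be given by Proposition \ref{local}. We may assume that $x_j^i\to x^i$, and that $Q_j$ converges in $X$ and in every $Y^i$.

\smallskip\noindent\emph{Base and bubble domains.} For $R>1$ put
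\[
T_j^0(R)=\{d(\cdot,Q_j)\ge1/R\},\qquad T_j^i(R)=\{d(\cdot,x_j^i)\le Rr_j^i,\ d(\cdot,Q_j)\ge r_j^i/R\}.
\]
On $T_j^i(R)$ the distance to $Q_j$ is comparable to $r_j^i$. So by \eqref{sep}, for fixed $R$ these sets are pairwise disjoint when $j$ is large. They stay away from the atoms, and as $R\to\infty$ their limits exhaust $X$ and $Y^i$ up to finite sets. Hence, as first $j\to\infty$ and then $R\to\infty$, the energy of $T_j^0(R)$ tends to $\YM(A_\infty)$ and the energy of $T_j^i(R)$ tends to $\YM(A^i)$.

\smallskip\noindent\emph{Neck domains.} Fix $L$. For $y\in M_j\setminus Q_j$, let $q$ be a nearest point of $Q_j$ and define $k$ by $\rho_{k+1}<d(y,q)\le\rho_k$. If $k<0$, or if $k$ is within distance $L$ of an exceptional index of $q$, then $y\in\bigcup_{i\ge0}T_j^i(R)$ for all $R\ge R(L)$. Here $R(L)$ does not depend on $j$. Otherwise $k$ lies in a maximal string of non-exceptional indices of $q$, at distance at least $L$ from its ends. The number of strings is bounded, so Theorem \ref{neck} gives
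\begin{equation}\label{noloss}
\int_{M_j\setminus\bigcup_{i\ge0}T_j^i(R)}|F_{A_j}|^2\le C(D,V,\Lambda,G)\,2^{-\beta L}\qquad(R\ge R(L)).
\end{equation}
Letting $j$, $R$ and $L$ tend to infinity in this order proves the convergence of the energy measures. Finally we discard those $A^i$ which are flat.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}(1)}]
The volume forms are parallel. By Lemma \ref{rellich}(1) they subconverge strongly to $4$-forms of unit length on $X$ and on each $Y^i$, and these are the orientations. Since the curvatures converge strongly, so do the integrals of $\tr(F\wedge F)$ over the base and bubble domains. The remainder is controlled by \eqref{noloss}.
\end{proof}

\section{Geometry of the degenerating neck regions}\label{secgeom}

\begin{proof}[\textbf{Proof of Proposition \ref{short}}]
Suppose that there are counterexamples with $\delta_1=\delta_j\to0$. Rescale so that $r$ becomes $R_j=\delta_j^{-1/2}$. Then the excess in \eqref{excess} and the length of the loop tend to $0$. Let $(N_j,\tilde y_j)$ be the universal cover of $B_{R_j}(y_j)$. By Lemma \ref{basic}(2), the loop defines a nontrivial deck transformation of order at most $N_0$. Taking a power and a subsequence, we get deck transformations $\gamma_j$ of a fixed prime order $p$ with $d(\gamma_j\tilde y_j,\tilde y_j)\to0$. Along a subsequence $(N_j,\tilde y_j,\gamma_j)$ converges to $(Y,y,\gamma)$, where $\gamma$ is an isometry with $\gamma y=y$ and $\gamma^p=\Id$.

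\smallskip\noindent\emph{Step 1: $\gamma$ fixes a line.} Lift the minimal geodesics from $y_j$ towards $q_j^\pm$ to geodesics starting at $\tilde y_j$. They converge to rays $c^\pm$. The covering projection does not increase distances, so $c^-\cup c^+$, $c^-\cup\gamma c^+$ and $\gamma c^-\cup c^+$ are all lines. By the splitting theorem they coincide. So $Y=\R\times Y'$, and $\gamma$ acts trivially on the factor $\R$.

\smallskip\noindent\emph{Step 2: reduction to a linear action.} Consider all triples $(Y,y,\gamma)$ with $\gamma y=y$ which are limits of free isometric $\mathbb Z_p$-actions on connected orientable $4$-manifolds, with admissible balls of radii tending to infinity. By a diagonal argument, this class is closed under taking tangent cones at fixed points. Choose a triple which splits off a factor $\R^k$ with trivial action, with $k$ maximal. By Step 1, $k\ge1$.

Passing to a tangent cone, we may assume that $Y=\R^k\times C(Z)$ and that $\gamma$ is induced by an isometry of $Z$. If this isometry fixed a point of $Z$, then a tangent cone along the corresponding ray would contradict the maximality of $k$. So $\mathbb Z_p$ acts freely on $Z$.

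If $k=4$, then $Z$ is empty. If $k=3$, then $Z$ consists of two points, which are exchanged. If $k=2$, then $Z$ is a circle, which is rotated. If $k=1$, then by Theorem \ref{limits}(3) $Z$ is homeomorphic to $S^2$, $\R P^2$ or a disc. The Euler characteristic shows that $Z\cong S^2$, $p=2$ and $Z/\mathbb Z_2\cong\R P^2$, so the action is conjugate to the antipodal one. In every case there are $T\in O(4)$ with $T^p=\Id$ and a homeomorphism
\[
\Phi:Y\to\R^4,\qquad\Phi(y)=0,\qquad\Phi\circ\gamma=T\circ\Phi .
\]

\smallskip\noindent\emph{Step 3: a degree argument.} Write again $(N_j,\tilde y_j,\gamma_j)$ for free actions converging to this triple. Choose $L$ such that $|\Phi|>3$ outside $B_{L-1}(y)$. Using partitions of unity, choose smooth maps $f_j$ from invariant neighbourhoods of $B_{L+1}(\tilde y_j)$ to $\R^4$ which converge uniformly to $\Phi$. Averaging over $\mathbb Z_p$, we may assume $f_j\circ\gamma_j=T\circ f_j$. For large $j$ the set $U_j=B_L(\tilde y_j)\cap\{|f_j|<2\}$ is invariant, and $f_j:U_j\to B_2(0)$ is proper. We compute its degree in two ways.

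Let $z\in Y$ be a regular point with $|\Phi(z)|<1$. The charts $u_j$ of Theorem \ref{limits}(4) subconverge to a chart $u$ near $z$. The preimages of $\Phi(z)$ under $f_j$ tend to $z$, and $f_j\circ u_j^{-1}$ converges uniformly near $0$ to the embedding $\Phi\circ u^{-1}$. So the degree is $\pm1$ for large $j$.

On the other hand, the action is free, so we can perturb $f_j$ equivariantly to make $0$ a regular value. Its preimage is a union of orbits with $p$ points each. If $p$ is odd, then $\gamma_j$ and $T$ preserve orientation, and the points of one orbit have the same sign. If $p=2$, we count modulo $2$. So the degree is divisible by $p$, a contradiction.
\end{proof}

\begin{prop}\label{finite}
There are $\delta_2>0$ and $N_1\in\mathbb N$ such that, if $\rho_k$ is $\delta_2$-conical at $x$, then the image of $\pi_1(\Omega_k(4))\to\pi_1(\Omega_k(5))$ has order at most $N_1$, for every base point.
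\end{prop}

\begin{proof}
Suppose that there are counterexamples with $\delta_2\to0$ and $N_1\to\infty$. Rescale so that $\rho_k=1$, and omit the index $k$. By Proposition \ref{cone}(1), we may assume that $(M_j,x_j)$ converges to a cone $(C(Z),o)$, and that the base points converge. The annulus $\hat\Omega=\{1/20<d(o,\cdot)<20\}$ is homotopy equivalent to $Z$. So $\pi_1(\hat\Omega)$ is finite, by Theorem \ref{limits}(3).

For large $j$, every $y\in M_j$ with $1/24<d(x_j,y)<24$ satisfies \eqref{excess} with $r=10^{-3}$, for points $q^\pm$ near a ray of the cone. By Proposition \ref{short}, loops at such points of length at most $\eta=10^{-3}\delta_1$ are null-homotopic in $\Omega(5)$.

We now transfer loops as in \cite{SW}. Take $j$ so large that the error of the Gromov--Hausdorff approximation is below $\eta/1000$. Divide a loop in $\hat\Omega$ into arcs of diameter at most $\eta/10$, move the division points to $M_j$, and join consecutive points by minimal geodesics. Changing the choices, or changing the loop by a homotopy, alters the result only by geodesic triangles of perimeter less than $\eta$. So we obtain a homomorphism $\pi_1(\hat\Omega)\to\pi_1(\Omega(5))$.

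Conversely, divide a loop in $\Omega(4)$ into arcs of length at most $\eta/100$, move the division points to $\hat\Omega$, and join them by geodesics. The homomorphism sends the resulting loop to the class of the original one. Hence the image of $\pi_1(\Omega(4))$ has order at most $|\pi_1(Z)|$ for large $j$, a contradiction.
\end{proof}

\section{Neck analysis on degenerating neck regions}\label{secneck}

In this section we prove Theorem \ref{neck}. We take $\delta_2$ from Proposition \ref{finite}, and we may assume $\delta_2\le1/100$. All indices lie in $[k_0,k_1]$, and $\eps_2$ is small.

\subsection{Approximate potentials for the curvature}

\begin{lem}\label{pot}
There are smooth $\operatorname{End}(E)$-valued one-forms $\alpha_k$ on $\Omega_k(3)$ such that
\begin{equation}\label{pot1}
\rho_k|\alpha_k|\le C\phi_k,\qquad\rho_k^2|F-d_A\alpha_k|\le C\phi_k^2 .
\end{equation}
For $k<k_1$ there are smooth sections $\xi_k$ of $\operatorname{End}(E)$, defined near $\{\rho_{k+1}\le d(x,\cdot)\le\rho_k\}$, such that
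\begin{equation}\label{pot2}
\rho_k|\alpha_{k+1}-\alpha_k-d_A\xi_k|\le C(\phi_k^2+\phi_{k+1}^2).
\end{equation}
\end{lem}

\begin{proof}
Cover $\Omega_k(3)$ by at most $C$ balls of radius $\rho_k/100$ centred in it, and let $W_k\subset\Omega_k(4)$ be their union. Each component of $W_k$ has intrinsic diameter at most $C\rho_k$. Over each component take the covering which corresponds to the kernel of $\pi_1(W_k)\to\pi_1(\Omega_k(5))$. Call the result $\tilde W_k$. Its degree is at most $N_1$ by Proposition \ref{finite}, so its components also have intrinsic diameter less than $\ell=C\rho_k$.

Theorem \ref{epsreg}(1) gives $h(y,\rho_k/128)\le C\phi_k$ for all $y\in\Omega_k(5)$. Every loop in $\tilde W_k$ projects to a loop which is null-homotopic in $\Omega_k(5)$. By Lemma \ref{patch}, loops in $\tilde W_k$ of length at most $3\ell$ have holonomy within $C\phi_k$ of the identity. Lemma \ref{frame} then gives a frame $\sigma$ on $\tilde W_k$ with $\rho_k|\nabla\sigma|\le C\phi_k$. The $\operatorname{End}(E)$-valued form $\alpha=(\nabla\sigma)\sigma^{-1}$ satisfies
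\[
F=d_A\alpha-\alpha\wedge\alpha .
\]
Let $\alpha_k$ be its average over the sheets. Then \eqref{pot1} holds.

Let $\sigma',\alpha'$ be the corresponding objects for $k+1$, and put $\phi=\phi_k+\phi_{k+1}$. Let $O\subset\Omega_k(3)\cap\Omega_{k+1}(3)$ be a union of at most $C$ balls of radius $\rho_k/100$ which covers $\{\rho_{k+1}\le d(x,\cdot)\le\rho_k\}$. Both frames are defined on the fibre product of the two coverings over $O$. Its components have intrinsic diameter at most $C\rho_k$, and $\rho_k|d(\sigma^{-1}\sigma')|\le C\phi$.

On each component we multiply $\sigma'$ by a constant element of $G$ so that it agrees with $\sigma$ at one point. This does not change $\alpha'$. Then $\xi=\sigma'\sigma^{-1}-\Id$ satisfies $|\xi|\le C\phi$ and
\[
d_A\xi=\alpha'-\alpha+\alpha'\xi-\xi\alpha .
\]
Let $\xi_k$ be the average of $\xi$ over the sheets. The averages of $\alpha$ and $\alpha'$ are $\alpha_k$ and $\alpha_{k+1}$, so \eqref{pot2} follows.
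\end{proof}

\subsection{Decay of the energy}

\begin{proof}[\textbf{Proof of Theorem \ref{neck}}]
We may assume $k_1<\infty$. Choose smooth cutoffs $0\le\chi_k\le1$, equal to $1$ on $B_{\rho_k}(x)$ and supported in $B_{2\rho_k}(x)$, with $|d\chi_k|\le2/\rho_k$. Define the boundary terms
\[
J_k=\int\langle F,d\chi_k\wedge\alpha_k\rangle .
\]
Since $\int_{\Omega_k(3)}|F|\le C\rho_k^2\phi_k$, we have $|J_k|\le C\phi_k^2$.

Test the Yang--Mills equation with $(\chi_k-\chi_{k+1})\alpha_k$. By \eqref{pot1},
\[
\int(\chi_k-\chi_{k+1})|F|^2=\int\langle F,d\chi_{k+1}\wedge\alpha_k\rangle-J_k+O(\phi_k^3).
\]
Testing it with $\xi_k\,d\chi_{k+1}$ gives $\int\langle F,d\chi_{k+1}\wedge d_A\xi_k\rangle=0$. So by \eqref{pot2},
\begin{equation}\label{tele}
\int(\chi_k-\chi_{k+1})|F|^2=J_{k+1}-J_k+O(\phi_k^3+\phi_{k+1}^3).
\end{equation}

Let $k_0\le a<b\le k_1$. The union of the annuli $\Omega_k(6)$, $a\le k\le b$, is contained in $\{\chi_a-\chi_b=1\}\cup\Omega_a(6)\cup\Omega_b(6)$. Summing \eqref{tele}, we find
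\[
\sum_{k=a}^b\phi_k^2\le12\Big(\int(\chi_a-\chi_b)|F|^2+\phi_a^2+\phi_b^2\Big)\le C(\phi_a^2+\phi_b^2)+C\eps_2\sum_{k=a}^b\phi_k^2 .
\]
For small $\eps_2$ the last term can be absorbed. Thus the sums $\Sigma_L=\sum_{k_0+L\le k\le k_1-L}\phi_k^2$ satisfy $\Sigma_0\le C$ and $\Sigma_L\le C(\Sigma_L-\Sigma_{L+1})$. Hence $\Sigma_{L+1}\le(1-1/C)\Sigma_L$, and the theorem follows.
\end{proof}

\section{Energy gap for biharmonic maps}\label{secbih}

The question of \cite[Section 4.3]{CZ1} can also be settled with the Bochner formula for one-forms alone. Let $N$ be a closed submanifold of a Euclidean space. For a map $u$ into $N$, let $\pi$ be the orthogonal projection onto $T_uN$ and let $\tau=\pi\Delta u$. Extrinsic and intrinsic biharmonic maps are the critical points of $\int|\Delta u|^2$ and $\int|\tau|^2$ respectively.

\begin{thm}\label{bihar}
Let $Y$ be a complete connected $4$-manifold or orbifold with $\Ric\ge0$, on which $\|f\|_{L^4}\le C_S\|\nabla f\|_{L^2}$ for all compactly supported $f$. There is $\eps=\eps(C_S,N)>0$ such that every smooth extrinsic or intrinsic biharmonic map $u:Y\to N$ with $\int|\nabla^2u|^2+|\nabla u|^4\le\eps$ is constant.
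\end{thm}

By Lemma \ref{basic}(1), the Ricci-flat ALE bubbles of Einstein manifolds satisfying \eqref{class} have such a Sobolev inequality, with $C_S=C(D,V)$.

\begin{proof}
Put $f=|\tau|+|\nabla u|^2$ and $Q^2=|\nabla\tau|^2+|\nabla u|^2|\nabla^2u|^2$. The normal part of $\Delta u$ is quadratic in $\nabla u$, so
\[
|\Delta u|+|\Delta\pi|\le Cf,\qquad|\nabla\Delta u|\le C(Q+f^{3/2}),\qquad|\nabla f|\le3Q .
\]
In the extrinsic case $\pi\Delta^2u=0$, so $\Delta\tau=2\nabla\pi\cdot\nabla\Delta u+(\Delta\pi)\Delta u$. In the intrinsic case the equation gives $|\pi\Delta\tau|\le C|\nabla u|^2|\tau|$, and $\Delta\tau=\pi\Delta\tau+2\nabla\pi\cdot\nabla\tau+(\Delta\pi)\tau$. In both cases
\[
|\Delta\tau|\le C(f^{1/2}Q+f^2).
\]
Let $\chi$ be a cutoff. Pair $\Delta\tau$ with $\chi^2\tau$, and multiply the Bochner inequality $\frac12\Delta|\nabla u|^2\ge|\nabla^2u|^2+\langle\nabla\Delta u,\nabla u\rangle$ by $\chi^2|\nabla u|^2$. Integrating by parts and adding, we get
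\[
\int\chi^2Q^2\le C\int\chi^2(f^{3/2}Q+f^3)+C\int|\nabla\chi|^2f^2 .
\]
The inequalities of Young, Sobolev and H\"older now give
\[
\|\chi f\|_{L^4}^2\le C\|f\|_{L^2}\|\chi f\|_{L^4}^2+C\int|\nabla\chi|^2f^2 .
\]
For small $\eps$ the first term on the right can be absorbed. Letting $\chi\to1$ with $\sup|\nabla\chi|\to0$, we obtain $f=0$.
\end{proof}

\appendix

\section{Strong convergence of the curvature}\label{app}

We use the following properties of $L^2$ convergence along $M_j\to X$; see \cite{Ho1,AH}. All statements are local.
\begin{itemize}
\item Bounded sequences subconverge weakly. Strong convergence is weak convergence together with convergence of the norms. The pairing of a weakly and a strongly convergent sequence converges. Products of uniformly bounded, strongly convergent tensors converge strongly.
\item If uniformly Lipschitz functions $f_j$ converge to $f$, then $df_j\to df$ weakly. The convergence is strong for distance functions and for harmonic functions. Every Lipschitz $f$ is the limit of uniformly Lipschitz $f_j$ with $df_j\to df$ strongly.
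\item Functions bounded in $W^{1,2}$ subconverge strongly in $L^2$.
\end{itemize}

The next lemma is essentially contained in \cite{Ho2}. We include the short proof.

\begin{lem}\label{rellich}
\textup{(1)} Differential forms $\beta_j$ with $\|\beta_j\|_{L^\infty}+\|\nabla\beta_j\|_{L^2}$ bounded subconverge strongly in $L^2_{loc}$.

\textup{(2)} On any open subset of $X$ there is an $L^2$-dense set of two-forms $\zeta$ with the following property. If $\beta_j$ are one-forms and $d\beta_j\to\omega$ weakly, then
\[
\Big|\int\langle\omega,\zeta\rangle\Big|\le C_\zeta\limsup_{j\to\infty}\|\beta_j\|_{L^2}.
\]
In particular, $d$ is well defined and closable on elementary forms.
\end{lem}

\begin{proof}
Let $B=B_s(z)$ and $u_j\to u$ be as in Theorem \ref{limits}(4).

(1) Let $\beta$ be a weak limit. For increasing multi-indices $I$, the functions $\langle\beta_j,du_j^I\rangle$ are bounded in $W^{1,2}$, so they converge strongly to $\langle\beta,du^I\rangle$. The sum of their squares differs from $|\beta_j|^2$ by at most $C\max|\langle du_j^i,du_j^k\rangle-\delta_{ik}|$, and the same holds on $X$. Hence $\limsup\int_B|\beta_j|^2\le\int_B|\beta|^2+C\eta s^4$. The limit of the measures $|\beta_j|^2dV$ has bounded density. By Lebesgue differentiation this density is $|\beta|^2$.

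(2) Countably many maps $u$ suffice for the sets where $du^1,\dots,du^4$ are independent to cover almost all of $X$. So the forms $\zeta=\psi\,du^i\wedge du^k$, with $\psi$ Lipschitz and compactly supported in $B$, span a dense subspace. Each is a strong limit of compactly supported forms $\zeta_j$ with $\|d^*\zeta_j\|_{L^2}$ bounded, and we integrate by parts on $M_j$. Finally, an elementary form $\beta$ is a strong limit of forms $\beta_j$ with $d\beta_j\to d\beta$. So $|\int\langle d\beta,\zeta\rangle|\le C_\zeta\|\beta\|_{L^2}$, which gives the last assertion.
\end{proof}

\begin{lem}\label{strong}
In the setting of Proposition \ref{local}, let $y$ be a good point, with frames $\sigma_j$ on $B_s(y_j)$, connection forms $a_j$ and curvature forms $F_j$. Along a subsequence, $a_j\to a$ and $F_j\to F$ strongly in $L^2_{loc}(B_s(y))$. Moreover $a\in H_d(B_s(y))$, $F=da+a\wedge a$, and \eqref{weakYM} holds.
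\end{lem}

\begin{proof}
By Lemma \ref{rellich}(1) we may assume that $a_j\to a$ strongly and $F_j\to F$ weakly. Fix a smaller concentric ball $B'$. In this proof constants may depend on the sequence and on $B'$, but not on $j$ or on the small parameter $t$. The index $j$ is large in terms of $t$.

\smallskip\noindent\emph{Step 1: frames at the scale $t$.} Let $\{z_i\}$ be a maximal $t$-separated subset of $B'$, and let $z_{i,j}\to z_i$. Put $\phi_{i,j}=\|F_j\|_{L^2(B_{200Kt}(z_{i,j}))}$. Then $\sum_i\phi_{i,j}^2\le C$, and $\phi_{i,j}\le Ct$ by Theorem \ref{epsreg}(3).

Let $\gamma$ be a loop at $z_{i,j}$ of length at most $96t$. By Lemma \ref{basic}(2), some power $\gamma^n$ with $1\le n\le N_0$ is null-homotopic in $B_{100Kt}(z_{i,j})$. So $|\Hol(\gamma)^n-\Id|\le C\phi_{i,j}$, by Theorem \ref{epsreg}(1). Also $|\Hol(\gamma)-\Id|\le Ct$, by \eqref{hollength}. For small $t$, a comparison of eigenvalues gives
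\[
|\Hol(\gamma)-\Id|\le|\Hol(\gamma)^n-\Id|\le C\phi_{i,j}.
\]
Lemmas \ref{frame} and \ref{harm} now give frames $\sigma_{i,j}$ on $B_{4t}(z_{i,j})$ with
\[
t\|a_{i,j}\|_{L^\infty}+\|\nabla a_{i,j}\|_{L^2}\le C\phi_{i,j}.
\]
Write $\sigma_j=\sigma_{i,j}g_{i,j}$ and $\theta_{i,j}=g_{i,j}^{-1}dg_{i,j}$. Then $a_j-\theta_{i,j}=g_{i,j}^{-1}a_{i,j}g_{i,j}$. Hence $|a_j-\theta_{i,j}|\le C\phi_{i,j}/t$ and $|\theta_{i,j}|\le C$.

\smallskip\noindent\emph{Step 2: approximation by elementary forms.} Let $\psi_{i,j}$ be a partition of unity on the ball of $M_j$ corresponding to $B'$. We build it from distance functions, with supports in $B_{3t}(z_{i,j})$ and $|d\psi_{i,j}|\le C/t$. Put $b_j^t=\sum_i\psi_{i,j}\theta_{i,j}$. Then
\[
db_j^t=\sum_id\psi_{i,j}\wedge(\theta_{i,j}-a_j)-\sum_i\psi_{i,j}\,\theta_{i,j}\wedge\theta_{i,j}.
\]
By Step 1 and the bounded overlap of the balls,
\begin{equation}\label{approx}
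\|a_j-b_j^t\|_{L^2}\le Ct,\qquad\|db_j^t\|_{L^2}\le C .
\end{equation}

Let $t$ run through a sequence tending to $0$, and take a diagonal subsequence in $j$. For fixed $t$ the $g_{i,j}$ converge uniformly, and the $a_{i,j}$ converge strongly by Lemma \ref{rellich}(1). So $dg_{i,j}=g_{i,j}a_j-a_{i,j}g_{i,j}$ converges strongly. Therefore $b_j^t\to b^t$ and $db_j^t\to db^t$ strongly, where $b^t$ is an elementary form. By \eqref{approx} and Lemma \ref{rellich}(2),
\[
\|a-b^t\|_{L^2}\le Ct,\qquad\|db^t\|_{L^2}\le C,\qquad\Big|\int\langle F-a\wedge a-db^t,\zeta\rangle\Big|\le C_\zeta t .
\]
Hence $db^t\to F-a\wedge a$ weakly in $L^2(B')$ as $t\to0$. By Mazur's lemma, $a\in H_d$ and $F=da+a\wedge a$.

\smallskip\noindent\emph{Step 3: strong convergence.} Let $\chi_j\to\chi$ be uniformly Lipschitz cutoffs supported in $B'$. Test the Yang--Mills equation with $\chi_j(a_j-b_j^t)$. Since $a_j$ is bounded, \eqref{approx} gives $\int\chi_j\langle F_j,da_j-db_j^t\rangle=O(t)$. Thus
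\[
\int\chi_j|F_j|^2=\int\chi_j\langle F_j,\ db_j^t+a_j\wedge a_j\rangle+O(t).
\]
Let $j\to\infty$ and then $t\to0$. The right side tends to $\int\chi|F|^2$, so $F_j\to F$ strongly in $L^2_{loc}$.

Finally, every test form $\beta$ in \eqref{weakYM} is a strong limit of bounded, compactly supported forms $\beta_j$ on $M_j$ with $d\beta_j\to d\beta$ strongly. So the Yang--Mills equation passes to the limit.
\end{proof}

\end{document}
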